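\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\1}{\mathbf 1}
\newcommand{\hT}{\widehat T}
\newcommand{\hA}{\widehat A}
\newcommand{\KL}{\mathrm{KL}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

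\begin{center}
{\Large\bf On null recurrent random topological Markov chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\textit{Abstract.} We prove a Ruelle--Perron--Frobenius theorem for null recurrent random topological Markov chains with countably many states. In contrast to the deterministic case, its conclusions depend on the growth of the return sums $D_n$. The threshold is $\log n$ for relative exactness, $\log n$ up to a power of $\log\log n$ for the existence of an eigenfunction, and $\sqrt n$ for uniqueness of the conservative conformal measure. Examples show that each threshold is needed. The eigenfunction and the conformal measure may have different random eigenvalues, and a $\sigma$-finite absolutely continuous invariant measure exists if and only if their quotient is a coboundary.

\textit{Keywords:} Random countable Markov shift; null recurrence; Ruelle--Perron--Frobenius theorem; conformal measure; Markov chain in random environment.

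AMS Subject Classification: 37D35, 37A40, 37H99, 60K37
\end{quote}

\section{Introduction}

This paper extends the thermodynamic formalism of random topological Markov chains to null recurrent potentials. Neither big images and preimages nor summability of the potential is assumed. As an application, we obtain a ratio limit theorem and a criterion for the existence of a stationary measure for null recurrent Markov chains in a stationary environment.

The deterministic theory is due to Vere-Jones \cite{VJ} for matrices and to Sarig \cite{Sar} for locally H\"older potentials. On a mixing countable Markov shift, a potential of finite pressure is recurrent if and only if it has a conservative conformal measure. This measure is unique and exact. The Ruelle operator has a positive eigenfunction with the same eigenvalue, and normalised sums of its iterates converge to this eigenfunction. For stochastic matrices, these statements contain Derman's theorem on invariant measures \cite{Der} and Orey's theorem on loss of memory \cite{Or62}. None of them depends on how fast the recurrence series diverges.

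For random chains, Denker, Kifer and Stadlbauer \cite{DKSb} proved a Ruelle--Perron--Frobenius theorem under positive recurrence. Stadlbauer \cite{St10} derived positive recurrence from a relative big images and preimages (b.i.p.) property. Exponential convergence was obtained in \cite{St17,MU}, and integrable invariant densities are studied in \cite{NT}. These results lead to finite invariant measures. The closest earlier work on infinite measures is \cite{DKSa}, which shows that a random Markov fibred system is either totally dissipative or conservative and ergodic, and gives sufficient conditions for a $\sigma$-finite invariant measure. For the probabilistic theory we refer to Cogburn \cite{Cog} and Orey \cite{Or91}. To our knowledge, no random version of the null recurrent theorem was available.

We prove such a theorem, and show that it has to differ from the deterministic one. Let $\te$ be the base transformation, $Z_n$ the partition function at a fixed letter, $\la$ a positive random variable and $\La_n=\la\cdot\la\circ\te\cdots\la\circ\te^{n-1}$. The relevant quantities are the \emph{return sums}
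\[
D_n(\om)=\sum_{k=0}^n \frac{Z_k(\te^{-k}\om)}{\La_k(\te^{-k}\om)} .
\]
We call $\la$ recurrent if $D_n\to\infty$ and the normalised first return weights have sum at most one. This holds if and only if there is a conservative conformal measure $\mu$ with eigenvalue $\la$ (Theorem \ref{thm:conf}). Theorem \ref{thm:series} gives a condition on the partition functions alone which produces such a $\la$.

In the b.i.p.\ case, $D_n$ grows linearly. Our main result, Theorem \ref{thm:rpf}, only requires $D_n\ge \log n\,(\log\log n)^{2+\eps}$. It states that the sums of the iterates of the transfer operator, divided by $D_n$, converge to a positive function $h$ with
\[
L_\om h_\om=\la(\om)\rho(\om)\,h_{\te\om},\qquad \rho(\om)=\lim_{n\to\infty}\frac{D_n(\te\om)}{D_n(\om)} .
\]
The factor $\rho$ has no deterministic counterpart. A $\sigma$-finite invariant measure absolutely continuous with respect to $\mu$ exists if and only if $\rho$ is a coboundary. We also show that $\mu$ is relatively exact unless $D_n=O(\log n)$ in probability (Theorem \ref{thm:exact}), and that two different recurrent eigenvalues satisfy $D_nD_n'=O(n)$ in probability (Theorem \ref{thm:unique}).

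Theorem \ref{thm:examples} shows that these growth conditions are needed. Exactness can fail at the rate $\log n$, and uniqueness can fail at the rate $\sqrt n$. For any $\eps_n\to0$, a positive left eigenvector can fail to exist when $D_n\ge\eps_n\log n$, and $\rho$ can fail to be a coboundary when $D_n\ge\eps_nn$. We do not determine the optimal power of $\log\log n$ in Theorem \ref{thm:rpf}.

The proofs first replace the Ruelle operator by a nonnegative matrix on words. This is a variant of the regenerative decompositions of Lalley, Berbee and Kalikow \cite{Lal,Ber,Kal}. The exactness proof adapts the entropy method for random walks \cite{Drr,KV,BDKY}. The eigenfunction comes from an entropy estimate in the opposite time direction, which bounds the information that the last excursion of a path carries about the time at which the path started. Two of the examples order the orbits of an amenable group like $\bbZ$, in the spirit of \cite{OW}, and one of these uses the lamplighter walk of \cite{KV}.

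\section{Preliminaries}\label{sec:prelim}

Throughout, $\te$ is an ergodic automorphism of a probability space $(\Om,P)$. All random objects are measurable, and statements about $\om$ are meant almost surely. As in \cite{St17}, the alphabets are random sets $\cW_\om\subset\bbN_0$, and we assume that $0\in\cW_\om$. Let $(\alpha_{ij}(\om))$ be a $0$--$1$ matrix indexed by $\cW_\om\times\cW_{\te\om}$ without zero rows or columns. Put
\[
X_\om=\{(x_0,x_1,\dots): \alpha_{x_ix_{i+1}}(\te^i\om)=1\text{ for all }i\ge0\}.
\]
The shifts $T_\om:X_\om\to X_{\te\om}$ define a map $T$ of $X=\{(\om,x):x\in X_\om\}$. A nonempty word $w=w_0w_1\cdots$ is \emph{admissible} if its cylinder $[w]\subset X_\om$ is nonempty. We write $|w|$ for its length, and $v\preceq w$ if $v$ is a nonempty prefix of $w$, possibly equal to $w$.

We always assume \emph{topological mixing}: for all letters $a,b$ there is a finite random variable $N_{ab}$ such that some $\om$-admissible word of length $n+1$ leads from $a$ to $b$ whenever $a\in\cW_\om$, $b\in\cW_{\te^n\om}$ and $n\ge N_{ab}(\om)$. The backward orbit of $\om$ visits some set $\{N_{0b}\le N\}$ infinitely often. Hence every $b\in\cW_\om$ can be reached from the letter $0$ at an earlier time.

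Let $\phi:X\to\bbR$ be a potential, and let $V_k^\om(\phi)$ be the supremum of the oscillations of $\phi_\om$ on cylinders of length $k$. Put
\[
B^{(m)}_\om=\exp\sum_{k\ge1}V_{k+m}^{\te^{-k}\om}(\phi).
\]
Our only assumption on $\phi$ is that $B^{(1)}_\om<\infty$. It holds for the $2$-H\"older potentials of \cite{St10}. It implies that $V_k^\om(\phi)\to0$ in probability, and therefore almost surely by monotonicity. So $B_\om^{(m)}\to1$ as $m\to\infty$. The Ruelle operator and its iterates are
\[
L_\om f(x)=\sum_{T_\om y=x}e^{\phi_\om(y)}f(y),\qquad L^n_\om=L_{\te^{n-1}\om}\cdots L_\om .
\]

Let $\la:\Om\to(0,\infty)$. A family of Borel measures $\mu_\om$ on $X_\om$, positive and finite on cylinders, is \emph{$\la$-conformal} if
\[
\mu_\om([0])=1\qquad\text{and}\qquad \int L_\om f\,d\mu_{\te\om}=\la(\om)\int f\,d\mu_\om\quad\text{for all }f\ge0 .
\]
The normalisation is no restriction, since rescaling $\mu_\om$ multiplies $\la$ by a coboundary $u\circ\te/u$. We write $\mu$ for the measure $d\mu_\om\,dP$ on $X$. The map $T$ is nonsingular for $\mu$, with transfer operator $(\hT f)_{\te\om}=L_\om f_\om/\la(\om)$.

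We use two standard facts \cite[Sections 1.3 and 2.2]{Aar}. For $0\le g\in L^1(\mu)$, the series $\sum_k\hT^kg$ is finite a.e.\ on the dissipative part, and is $0$ or $\infty$ a.e.\ on the conservative part. If $T$ is conservative and ergodic, $g\ne0$ and $f\in L^1(\mu)$, then Hurewicz's theorem gives
\[
\sum_{k\le n}\hT^kf\Big/\sum_{k\le n}\hT^kg\longrightarrow\int f\,d\mu\Big/\int g\,d\mu\quad\text{a.e.}
\]

We call $\mu$ \emph{relatively exact} if $\|L^n_\om f/\La_n(\om)\|_{L^1(\mu_{\te^n\om})}\to0$ for all $f\in L^1(\mu_\om)$ with integral zero. In that case every such $f$ has integral zero over each tail set of $X_\om$, so the tail $\sigma$-algebra is trivial for $\mu_\om$. As $\te$ is ergodic, $T$ is then ergodic as well.

Finally, $\KL$ denotes relative entropy. We will use Pinsker's inequality $\|p-q\|_1^2\le2\KL(p\|q)$.

\section{Partition functions and recurrence}

We begin by representing $L_\om$ by a matrix. For an $\om$-admissible word $w$, put $g_\om(w)=\inf_{[w]}e^{\phi_\om}$ if $|w|\ge2$, and $g_\om(w)=0$ if $|w|=1$. In the first case $g_\om(w)>0$. Let $w^-$ be $w$ without its last letter. For $\om$-admissible $w$ and $\te\om$-admissible $v$, define
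\[
A_\om(w,v)=\begin{cases}
g_\om(w)&\text{if }w=w_0v,\\
g_\om(w_0v)-g_\om((w_0v)^-)&\text{if $w_0v$ is admissible and $w$ is a proper prefix of it},\\
0&\text{otherwise.}
\end{cases}
\]
These numbers are nonnegative. Put $A^n_\om=A_\om\cdots A_{\te^{n-1}\om}$.

\begin{lemma}\label{lem:words}
We have $L^n_\om\1_{[w]}=\sum_vA^n_\om(w,v)\1_{[v]}$ and
\begin{equation}\label{eq:words}
\sum_{v'\preceq v}A^n_\om(w,v')=\sum_{u}\ \prod_{i=0}^{n-1}g_{\te^i\om}(u_i\cdots u_{n-1}v),
\end{equation}
where $u$ runs over the words of length $n$ such that $uv$ is admissible and $w\preceq uv$. For $x\in[v]$,
\begin{equation}\label{eq:dist}
\sum_{v'\preceq v}A^n_\om(0,v')\le L^n_\om\1_{[0]}(x)\le B^{(|v|)}_{\te^n\om}\sum_{v'\preceq v}A^n_\om(0,v').
\end{equation}
\end{lemma}

\begin{proof}
For $n=1$, the left side of \eqref{eq:words} telescopes. With the column vectors $\chi_v(w)=\1_{\{w\preceq v\}}$, the resulting identity reads $A_\om\chi_v=\sum_bg_\om(bv)\chi_{bv}$, summed over the letters $b$ with $bv$ admissible. Iteration gives \eqref{eq:words}. Letting $v$ run through the prefixes of a point and using the continuity of $\phi_\om$, we obtain the formula for $L_\om\1_{[w]}$, and hence for its iterates. The word $u_i\cdots u_{n-1}v$ has length $n-i+|v|$, which gives \eqref{eq:dist}.
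\end{proof}

We regard $0$ as a word of length one and define the \emph{partition function} $Z_n(\om)=A^n_\om(0,0)$. By \eqref{eq:dist}, it agrees with the Gurevi\v c partition function of \cite{St10} up to the factor $B^{(1)}_{\te^n\om}$. Let $Z_n^*(\om)$ be the part of $Z_n(\om)$ coming from paths of the matrices $A$ that do not visit the word $0$ in between. Then $Z_0=1$ and
\begin{equation}\label{eq:renewal}
Z_n(\om)=\sum_{k=1}^nZ_k^*(\om)Z_{n-k}(\te^k\om).
\end{equation}
If $\phi$ depends on two coordinates only, then $A_\om$ maps letters to letters, and $Z_n$, $Z_n^*$ are the usual return and first return weights of the matrices $e^{\phi_\om}$.

Given $\la$, we suppress $\om$ and write, for integers $s\le t$,
\[
\hA(s,w;t,v)=\frac{A^{t-s}_{\te^s\om}(w,v)}{\La_{t-s}(\te^s\om)},\qquad K(s,t)=\hA(s,0;t,0),\qquad F(s,t)=\frac{Z^*_{t-s}(\te^s\om)}{\La_{t-s}(\te^s\om)},
\]
with $F(s,s)=0$. Thus $K=\sum_kF^k$ and $D_n(\om)=\sum_{\sigma=-n}^0K(\sigma,0)$. We call $(s,t)$ an \emph{edge} if $F(s,t)>0$, and say that $s$ \emph{leads to} $t$ if $K(s,t)>0$. These notions do not depend on $\la$. By mixing and \eqref{eq:words}, every $s$ leads to all sufficiently large $t$. Moreover, for each letter $b$ at time $t$ there is $s$ with $\hA(s,0;t,b)>0$.

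\begin{definition}
The random variable $\la$ is \emph{dominating} if $\delta(\om):=1-\sum_tF(0,t)\ge0$. It is \emph{recurrent} if, in addition, $D_n\to\infty$ almost surely.
\end{definition}

In the deterministic case, a recurrent $\la$ exists exactly for recurrent potentials, and then $\log\la$ is the pressure.

If $\la$ is dominating, then $F$ is the kernel of a chain on $\bbZ$ which is killed at $t$ with probability $\delta(\te^t\om)$. The number $K(s,t)\le1$ is the probability that this chain, started at $s$, visits $t$. The chain is killed at most once and $P$ is invariant, so
\begin{equation}\label{eq:kill}
\sum_{t\ge s}K(s,t)\,\delta(\te^t\om)\le1,\qquad\int\delta\cdot\lim_nD_n\,dP\le1 .
\end{equation}
In particular, $F$ is stochastic if $\la$ is recurrent. If $\la$ and $\la'$ are dominating, then so is $\sqrt{\la\la'}$, by the Cauchy--Schwarz inequality. Its kernels are $\sqrt{FF'}$ and $\sqrt{KK'}$, taken entrywise.

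Following \cite{DKSb,St10}, we look for $\la$ among quotients of the random power series $P_\om(z)=\sum_{n\ge0}z^nZ_n(\om)$. In the next theorem, the natural choice of $(z_j)$ is a sequence increasing to the radius of convergence.

\begin{theorem}\label{thm:series}
Let $z_j>0$ satisfy $P_\om(z_j)<\infty$, and suppose that almost surely
\[
\underline D_n(\om):=\sum_{k=0}^n\ \liminf_{j\to\infty}\ z_j^k\,Z_k(\te^{-k}\om)\frac{P_\om(z_j)}{P_{\te^{-k}\om}(z_j)}\longrightarrow\infty .
\]
Then $\la_j(\om)=P_\om(z_j)/(z_jP_{\te\om}(z_j))$ converges in probability to a recurrent $\la$, and $D_n\ge\underline D_n$.
\end{theorem}

\begin{proof}
Let $F_j,K_j$ be the kernels of $\la_j$. By \eqref{eq:renewal}, $\sum_tF_j(0,t)=1-1/P_\om(z_j)$, so $\la_j$ is dominating. Also $\underline D_n=\sum_{\sigma=-n}^0\liminf_jK_j(\sigma,0)$. Put $\delta_{ij}=1-\sum_t\sqrt{F_iF_j}(0,t)$. By \eqref{eq:kill},
\[
\int\delta_{ij}\sum_{\sigma\le0}\sqrt{K_iK_j}(\sigma,0)\,dP\le1 .
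\]
The sum tends to infinity as $i,j\to\infty$, so $\delta_{ij}\to0$ in probability. Since $\|\sqrt{F_i}(0,\cdot)-\sqrt{F_j}(0,\cdot)\|_2^2\le2\delta_{ij}$ and $\delta_{jj}\to0$, the kernels $F_j$ converge in probability, row by row in $\ell^1$, to a stochastic kernel $F_\infty$.

Pass to a subsequence along which the convergence is almost sure. Put $c_j(s,t)=1/\La_{j,t-s}(\te^s\om)$. Then $c_j(s,t)$ has a finite limit on every edge, and hence whenever $s$ leads to $t$. Suppose that, with positive probability, the limit is zero on some edge. By ergodicity, such edges occur arbitrarily late, so $0$ leads to the initial point of one of them. Its endpoint leads to all large $t$, and therefore $c_j(0,t)\to0$ for all large $t$. But following edges with $F_\infty>0$ gives arbitrarily large $t$ for which the limit is positive. This is a contradiction.

So the limit is positive whenever $s$ leads to $t$. Taking $t$ large, we see that $\la_j=c_j(1,t)/c_j(0,t)$ converges to some $\la\in(0,\infty)$, whose kernel $F$ is $F_\infty$. Thus $\la$ is dominating and $D_n\ge\underline D_n$. As $F_\infty$ determines $\la$, the full sequence converges in probability.
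\end{proof}

\section{Conformal measures, uniqueness and exactness}

\begin{theorem}\label{thm:conf}
A conservative $\la$-conformal measure exists if and only if $\la$ is recurrent. It is then the only $\la$-conformal measure.
\end{theorem}

\begin{proof}
Let $\mu$ be $\la$-conformal and put $\mu(t,w)=\mu_{\te^t\om}([w])$. By Lemma \ref{lem:words},
\begin{equation}\label{eq:harm}
\mu(t,w)=\sum_v\hA(t,w;t+1,v)\,\mu(t+1,v).
\end{equation}
So the numbers $\hA(t,w;t+1,v)\mu(t+1,v)/\mu(t,w)$ are the transition probabilities of a Markov chain, which we call the \emph{word chain}. Since $\mu(t,0)=1$, its successive visits to the word $0$ have kernel $F$. Hence $\la$ is dominating. Put
\[
U_n=\sum_{k=0}^n\hT^k\1_{[0]} .
\]
By \eqref{eq:dist}, $D_n\le U_n\le B^{(1)}D_n$ on $[0]$. On a cylinder $[b]$ we have $U_n\ge D_{n+s}(\te^s\om)\hA(s,0;0,b)$ for $-n\le s<0$, and the last factor is positive for some $s$. It follows that $\mu$ is conservative if and only if $D_n\to\infty$ almost surely.

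Now let $\la$ be recurrent. Put $G(s,w;t)=\hA(s,w;t,0)$. Let $H(s,w;t)$ be the part of $G(s,w;t)$ coming from paths which are at the word $0$ for the first time at time $t\ge s$, and put $\nu(s,w)=\sum_tH(s,w;t)$. Then $\nu(s,0)=1$, and $\nu>0$ by mixing. Equation \eqref{eq:harm} holds for $\nu$. For $w\neq0$ this follows by splitting off the first step, and for $w=0$ it holds because $F$ is stochastic. Consequently $\nu(s,b)\le1/\hA(\sigma,0;s,b)$ for all $\sigma<s$, so $\nu$ is finite on letters.

We show that $\nu$ is additive. By \eqref{eq:words},
\[
G(s,w;t)=\sum_bG(s,wb;t)+r(t),
\]
where $r(t)$ is the contribution of the word $u$ with $u0=w$, if there is one. Thus $r$ is finite and vanishes except at one time. All terms are finite, since $G(s,w;t)\le G(s,w_0;t)\le1/\hA(\sigma,0;s,w_0)$. Splitting off the last excursion gives $H(s,w;\cdot)=G(s,w;\cdot)-G(s,w;\cdot)F$. Therefore
\[
H(s,w;\cdot)+rF=\sum_bH(s,wb;\cdot)+r .
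\]
Summing over $t$ and using that $F$ is stochastic, we obtain $\nu(s,w)=\sum_b\nu(s,wb)$. By Kolmogorov's extension theorem, $\nu(0,\cdot)$ is a measure on $X_\om$. It is $\la$-conformal by Lemma \ref{lem:words}, and conservative by the first part.

If $\mu$ is any $\la$-conformal measure, then iterating \eqref{eq:harm} shows that $\mu\ge\nu$ on cylinders. The difference satisfies \eqref{eq:harm} and vanishes at the word $0$. It therefore vanishes at all letters, and $\mu=\nu$.
\end{proof}

The identity $\mu=\nu$ says that, for recurrent $\la$, the word chain reaches $0$ almost surely from every state.

\begin{remark}
Suppose that $\la$ is recurrent, that $\log\la\in L^1(P)$, and that the hypotheses of \cite[Proposition 3.1]{St10} hold. Then $\int\log\la\,dP$ is the relative Gurevi\v c pressure. Indeed, $K\le1$, while conservativity rules out exponential decay of $K(0,n)$ along the returns to a set of positive measure.
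\end{remark}

For the next two proofs, note that $K(0,k)D_n(\om)\le D_{n+k}(\te^k\om)$. If $\psi\ge0$ is not a.s.\ zero, then for almost every $\om$ there is $k$ with $K(0,k)\psi(\te^k\om)>0$. Hence
\begin{equation}\label{eq:tight}
\int\psi D_n\,dP=O(\log n)\quad\Longrightarrow\quad (D_n/\log n)\text{ is bounded in probability.}
\end{equation}
The same implication holds with $D_nD_n'$ and $n$ in place of $D_n$ and $\log n$.

\begin{theorem}\label{thm:unique}
Let $\la$ and $\la'$ be recurrent, with return sums $D_n$ and $D_n'$. If $(D_nD_n'/n)$ is not bounded in probability, then $\la=\la'$, and the two conformal measures coincide.
\end{theorem}

\begin{proof}
Suppose that $\la\ne\la'$. Then $F\ne F'$ with positive probability, so $\delta=1-\sum_t\sqrt{FF'}(0,t)$ is not a.s.\ zero. Since $KK'\le\sqrt{KK'}$, \eqref{eq:kill} gives $\sum_tK(s,t)K'(s,t)\delta(\te^t\om)\le1$ for all $s$. Run independent chains with kernels $F$ and $F'$ from $s$ and $s'$. The Markov property at their first common point yields
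\[
\sum_tK(s,t)K'(s',t)\,\delta(\te^t\om)\le1\qquad\text{for all }s,s' .
\]
Summing over $s,s'\in[-n,n]$ and keeping only $t\in[0,n]$, we get $\sum_{t=0}^n(\delta D_nD_n')(\te^t\om)\le(2n+1)^2$. Hence $\int\delta D_nD_n'\,dP\le4(n+1)$, so $(D_nD_n'/n)$ is bounded in probability.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $\la$ be recurrent. If $(D_n/\log n)$ is not bounded in probability, then the $\la$-conformal measure is relatively exact.
\end{theorem}

\begin{proof}
Let $\pi_N(s)$ be the law at time $N$ of the word chain started in the word $0$ at time $s$. Put $d(s,t)=\lim_N\|\pi_N(s)-\pi_N(t)\|_1$, which is a decreasing limit.

Fix $\om$ and $n<N$, and start the chain in the word $0$ at time $0$. Let $Y$ be the list of its visits to $0$ during $[0,n]$, and let $\xi$ be its state at time $N$. Given the last entry of $Y$, the state $\xi$ is independent of $Y$. So the mutual information satisfies $I(Y;\xi)\le\log(n+1)$. Now reveal $Y$ one visit at a time, using one extra symbol for a jump beyond $n$. The chain rule, with the nonnegative terms of the extra symbol dropped, gives
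\[
I(Y;\xi)\ge\sum_{0\le s<t\le n}K(0,s)F(s,t)\,\KL\big(\pi_N(t)\,\|\,\pi_N(s)\big).
\]
Put $\psi_\ell(\om)=F(0,\ell)d(0,\ell)^2$. We apply the above with $n+\ell$ in place of $n$. Pinsker's inequality gives $\sum_{s=0}^nK(0,s)\psi_\ell(\te^s\om)\le2\log(n+\ell+1)$, and therefore
\[
\int\psi_\ell D_n\,dP\le2\log(n+\ell+1).
\]
By \eqref{eq:tight}, all $\psi_\ell$ vanish. So $d=0$ on edges, and then on all pairs, because any two times lead to a common time.

The chain started in a word $w$ reaches $0$ almost surely. Its law at time $N$ therefore differs from $\pi_N(0)$ by $o(1)$ in $\ell^1$. By Lemma \ref{lem:words}, this distance bounds $\|L^N_\om f/\La_N\|_1$ for $f=\1_{[w]}/\mu_\om([w])-\1_{[0]}$. These functions span a dense subspace of the functions with integral zero, and the operators $L^N_\om/\La_N$ are contractions.
\end{proof}

\section{Random eigenfunctions and invariant measures}

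In this section $\la$ is recurrent. The growth condition for the main theorem is
\begin{equation}\tag{G}
\liminf_{n\to\infty}\frac{D_n}{\log n\,(\log\log n)^p}>0\quad\text{a.s., for some }p>2 .
\end{equation}
Put $v_n(t)=\sum_{\sigma=-n}^tK(\sigma,t)$. For $t\ge-n$ we have
\[
v_n(t)=D_{n+t}(\te^t\om)=1+\sum_{s<t}v_n(s)F(s,t).
\]
So we can define a probability vector $m_n$ on $\{s<0\}\cup\{*\}$ by
\[
m_n(s)=\frac{v_n(s)F(s,0)}{D_n},\qquad m_n(*)=\frac1{D_n}.
\]
It is the law of the previous visit for a path which arrives at time $0$ and has started somewhere in $[-n,0]$. The following lemma is the key step.

\begin{lemma}\label{lem:entropy}
There are random variables $\cI_n\ge0$, nondecreasing in $n$, such that $\int\cI_n\,dP\le2\log(2n+1)$ and
\[
D_n\|m_n-m_{n'}\|_1^2\le2\,\cI_{n'}\qquad\text{for }n\le n' .
\]
Under (G), $m_n$ converges almost surely in $\ell^1$ to a probability vector on $\{s<0\}$.
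\end{lemma}

\begin{proof}
For $\sigma<0$ with $K(\sigma,0)>0$, put $\psi_\sigma(s)=K(\sigma,s)F(s,0)/K(\sigma,0)$. Let $\psi_0$ be the point mass at $*$. Choose $\sigma\in[-n,0]$ with probability $K(\sigma,0)/D_n$, and then choose $s$ according to $\psi_\sigma$. Then $s$ has law $m_n$. Define
\[
\cI_n=D_n\,I(\sigma;s)=\sum_{\sigma=-n}^0K(\sigma,0)\,\KL(\psi_\sigma\|m_n).
\]
For $n\le n'$,
\[
\cI_{n'}\ge\sum_{\sigma=-n}^0K(\sigma,0)\,\KL(\psi_\sigma\|m_{n'})=\cI_n+D_n\KL(m_n\|m_{n'}).
\]
This gives the monotonicity and, by Pinsker's inequality, the bound on $\|m_n-m_{n'}\|_1$.

Let $S_n(\om)$ be $D_n(\om)$ times the Shannon entropy of $\sigma$, so that $S_n\le D_n\log(n+1)$. For a sequence $Y=(Y_n)$ of bounded random variables, put
\[
(\nabla Y)_n(\om)=Y_n(\om)-\sum_{s=-n}^{-1}F(s,0)\,Y_{n+s}(\te^s\om).
\]
Given $s<0$, the variable $\sigma$ has law $K(\sigma,s)/v_n(s)$. Writing the mutual information as entropy minus conditional entropy, we find $(\nabla S)_n=\cI_n$. We also have $(\nabla D)_n=1$. Since $P$ is invariant and $F$ is stochastic,
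\[
\sum_{n=0}^N\int(\nabla Y)_n\,dP=\sum_{n=0}^N\int Y_n\sum_{t>N-n}F(0,t)\,dP .
\]
The right side is monotone in $Y$. Comparing $Y=S$ with $Y=D\log(N+1)$ yields
\[
\sum_{n=0}^N\int\cI_n\,dP\le(N+1)\log(N+1).
\]
Taking $N=2n$ and using the monotonicity of $\cI_n$, we obtain $\int\cI_n\,dP\le2\log(2n+1)$.

Now assume (G) and put $n_j=2^{2^j}$. Then $D_{n_j}\ge c(\om)2^jj^p$ with $c(\om)>0$, and
\[
\sum_j\ \max_{n_j\le n\le n_{j+1}}\|m_n-m_{n_{j+1}}\|_1\le\Big(\frac2{c(\om)}\Big)^{1/2}\sum_j\Big(\frac{\cI_{n_{j+1}}}{2^jj^p}\Big)^{1/2}.
\]
The last series has finite expectation because $p>2$. So $(m_n)$ is a Cauchy sequence in $\ell^1$, and $m_n(*)\to0$.
\end{proof}

\begin{lemma}\label{lem:ratio}
Under (G), the limit $c(t)=\lim_nv_n(t)/D_n(\om)$ exists in $(0,\infty)$ for all $t\in\bbZ$. Moreover,
\begin{equation}\label{eq:l1}
\sum_{s<t}\Big|\frac{v_n(s)}{D_n(\om)}-c(s)\Big|F(s,t)\longrightarrow0,\qquad c(t)=\sum_{s<t}c(s)F(s,t).
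\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:entropy} at $\te^t\om$, the vector $(v_n(s)F(s,t)/v_n(t))_{s<t}$ converges in $\ell^1$ to a probability vector. So $v_n(s)/v_n(t)$ has a finite limit on every edge, and hence whenever $s$ leads to $t$. It suffices to show that these limits are positive, since any two times lead to a common time.

Suppose not. As in the proof of Theorem \ref{thm:series}, for each $s$ we then have $v_n(s)/v_n(t)\to0$ for all large $t$. Call $s$ and $t$ equivalent if $v_n(s)/v_n(t)$ has a limit in $(0,\infty)$. Then every class has a largest element. Let $\ell(\om)$ be the largest element in the class of $0$. The number of times whose class has largest element $0$ has expectation
\[
\sum_{k\ge0}P\big(\ell(\te^{-k}\om)=k\big)=1 .
\]
So all classes are finite. But the limit vectors have total mass one, so every $t$ is equivalent to some $s<t$. This is a contradiction.
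\end{proof}

\begin{theorem}\label{thm:rpf}
Let $\la$ be recurrent, let $\mu$ be the $\la$-conformal measure, and assume (G).
\begin{enumerate}
\item The measure $\mu$ is conservative, ergodic and relatively exact.
\item For a.e.\ $\om$ and every $x\in X_\om$, the limits
\[
\rho(\om)=\lim_{n\to\infty}\frac{D_n(\te\om)}{D_n(\om)},\qquad h_\om(x)=\lim_{n\to\infty}\frac1{D_n(\om)}\sum_{k=0}^n\frac{L^k_{\te^{-k}\om}\1_{[0]}(x)}{\La_k(\te^{-k}\om)}
\]
exist in $(0,\infty)$. The oscillation of $\log h_\om$ on cylinders of length $m$ is at most $\log B_\om^{(m)}$, and
\[
L_\om h_\om=\la(\om)\rho(\om)h_{\te\om}.
\]
\item For every $f\in L^1(\mu)$, we have $D_n^{-1}\sum_{k=0}^n\hT^kf\to h\int f\,d\mu$ almost everywhere.
\item There is a nonzero $\sigma$-finite $T$-invariant measure absolutely continuous with respect to $\mu$ if and only if $\rho=u\circ\te/u$ for some $u:\Om\to(0,\infty)$. Every such measure has density $uh$ for such a $u$.
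\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (i) follows from Theorems \ref{thm:conf} and \ref{thm:exact}.

(ii) Since $0\le D_{n+1}-D_n\le1$, Lemma \ref{lem:ratio} gives the existence of $\rho=c(1)$. Let $E(s;t,w)$ be the part of $\hA(s,0;t,w)$ coming from paths that do not return to the word $0$ after time $s$. Thus $E(s;t,0)=\1_{\{s=t\}}$. Put
\[
\eta_n(t,w)=\sum_{\sigma=-n}^t\hA(\sigma,0;t,w)=\sum_{s\le t}v_n(s)E(s;t,w),\qquad\eta(t,w)=\sum_{s\le t}c(s)E(s;t,w).
\]
For $w\ne0$, choose $t'$ with $H(t,w;t')>0$, where $H$ is the first passage weight from the proof of Theorem \ref{thm:conf}. Then $E(s;t,w)H(t,w;t')\le F(s,t')$ for all $s$. So \eqref{eq:l1} shows that $\eta_n(t,w)/D_n\to\eta(t,w)<\infty$. This also holds for $w=0$. Moreover,
\[
\sum_w\eta(t,w)\hA(t,w;t+1,v)=\eta(t+1,v).
\]
For $v\ne0$ this follows from the definition of $E$, and for $v=0$ it is the second formula in \eqref{eq:l1}.

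Let $x\in[v]$. By \eqref{eq:dist},
\[
\sum_{v'\preceq v}\eta_n(0,v')\le U_n(\om,x)\le B^{(|v|)}_\om\sum_{v'\preceq v}\eta_n(0,v').
\]
Divide by $D_n$, let $n\to\infty$, and then let $|v|\to\infty$. We obtain that $U_n/D_n$ converges to the finite function $h_\om=\sum_w\eta(0,w)\1_{[w]}$, together with the bound on the oscillation. This function is positive, because $\eta(0,b)\ge c(s)\hA(s,0;0,b)$ for every letter $b$ and all $s<0$. Finally, Lemma \ref{lem:words} gives
\[
L_\om h_\om=\la(\om)\sum_v\eta(1,v)\1_{[v]}=\la(\om)\rho(\om)h_{\te\om}.
\]

(iii) This follows from (i), (ii) and Hurewicz's theorem with $g=\1_{[0]}$.

(iv) If $\rho=u\circ\te/u$, then $\hT(uh)=uh$. Conversely, let $\zeta$ be the density of an invariant measure. Then $\hT\zeta=\zeta$, and $0<\zeta<\infty$ a.e.\ by (i). The operator $Qf=\hT(\zeta f)/\zeta$ averages $f$ over the preimages of a point, with positive weights. Put $W_n=U_n/\zeta$, so that $QW_{n-1}\le W_n$, and put
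\[
r_n=\frac{1+W_{n-1}}{1+W_n\circ T},\qquad J_n=\log(1+W_n)-Q\log(1+W_{n-1}).
\]
Since $Qr_n\le1$, we have $J_n=Q(-\log r_n)\ge Q(r_n-1-\log r_n)\ge0$. By (ii), $r_n$ converges to $r=R/(\rho\cdot R\circ T)$, where $R=h/\zeta$.

Suppose that $r\ne1$ on a set of positive measure. By Fatou's lemma, $\liminf J_n>0$ on a set of positive measure. So there are $\eps>0$, $n_0\geq 1$ and a set $C$ with $0<\int_C\zeta\,d\mu<\infty$ such that $J_n\ge\eps\1_C$ for all $n\ge n_0$. Telescoping gives
\[
\log(1+W_n)\ge\sum_{k=0}^{n-1}Q^kJ_{n-k}\ge\frac\eps\zeta\sum_{k=0}^{n-n_0}\hT^k(\zeta\1_C).
\]
By (iii), the right side is asymptotic to a positive multiple of $D_n$, while the left side is $O(\log D_n)$. This is impossible.

Hence $R_\om=\rho(\om)R_{\te\om}\circ T_\om$, so $R_\om$ is measurable with respect to the tail $\sigma$-algebra of $X_\om$. By (i), it equals a constant $1/u(\om)$. Thus $\zeta=uh$ and $\rho=u\circ\te/u$.
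\end{proof}

\begin{remark}
Suppose that $u=\liminf D_n/n$ is positive. Then $u\circ\te=\rho u$, and $\int uh\,d\mu\le1$ by Fatou's lemma. So there is a finite invariant measure. By \cite[Corollary 4.7]{St10} and the ergodic theorem, this is the situation for the systems with the b.i.p.\ property considered there.
\end{remark}

We now turn to Markov chains in a stationary environment. Let $\Pi_\om$ be random stochastic matrices whose supports define a mixing random topological Markov chain, and put $\Pi_\om^n=\Pi_\om\cdots\Pi_{\te^{n-1}\om}$. For $\phi_\om(x)=\log\Pi_\om(x_0,x_1)$, the constant $\la=1$ is dominating. The conformal measure is the sum of the laws of the chain over all starting states. Theorem \ref{thm:rpf} takes the following form.

\begin{corollary}\label{cor:stoch}
Assume that $D_n(\om)=\sum_{k\le n}\Pi^k_{\te^{-k}\om}(0,0)$ satisfies (G). Then $\|\Pi^n_\om(i,\cdot)-\Pi_\om^n(i',\cdot)\|_1\to0$ for all states $i,i'$. The limits
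\[
h_\om(j)=\lim_{n\to\infty}\frac{\sum_{k\le n}\Pi^k_{\te^{-k}\om}(0,j)}{\sum_{k\le n}\Pi^k_{\te^{-k}\om}(0,0)}
\]
exist in $(0,\infty)$ and satisfy $h_\om\Pi_\om=\rho(\om)h_{\te\om}$. There is a nonzero random vector $\pi_\om\geq 0$ with finite entries and $\pi_\om\Pi_\om=\pi_{\te\om}$ if and only if $\rho$ is a coboundary. It is then unique up to a constant factor.
\end{corollary}

\begin{example}
Let $(\om_t)_{t\in\bbZ}$ be independent fair signs and let $0<b<1$. Given $\om$, let $\xi_t=\pm1$ be independent with mean $b\om_t$, and consider the reflected walk $x_{t+1}=\max(x_t+\xi_t,0)$. Then $\Pi^n_{\te^{-n}\om}(0,0)$ is the probability, given $\om$, that $\xi_{-1}+\dots+\xi_{-k}\le0$ for all $k\le n$. By Mallein and Mi\l o\'s \cite[Theorems 1.1 and 1.10]{MM}, this probability is almost surely $n^{-\gamma+o(1)}$ with $\gamma=\gamma(b/\sqrt{1-b^2})$. Here $\gamma(\cdot)$ is a finite convex function with $\gamma(0)=1/2$. For small $b$ we thus have $D_n=n^{1-\gamma+o(1)}$ with $\gamma<1$, and Corollary \ref{cor:stoch} applies.
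\end{example}

\section{Sharpness of the growth conditions}

We write $D_n\gtrsim b_n$ if $(b_n/D_n)$ is bounded in probability.

\begin{theorem}\label{thm:examples}
Let $\eps_n\to0$ and $d\ge2$. For each of the following properties there is a mixing random topological Markov chain over an odometer, with a potential depending on two coordinates, which has this property.
\begin{enumerate}
\item There is a family of distinct recurrent $\la$, parametrised by the sphere $S^{d-2}$, all with $D_n\gtrsim n^{1/d}$. In particular, for $d=2$ there are two conservative conformal measures with $D_n,D_n'\gtrsim\sqrt n$.
\item There is a recurrent $\la$ with $D_n\gtrsim\log n$ whose conformal measure is not relatively exact.
\item There is a recurrent $\la$ with $D_n\ge\eps_n\log n$ for all large $n$, almost surely, and for a.e.\ $\om$ the equations $\eta_te^{\phi_{\te^t\om}}=\eta_{t+1}$, $t\in\bbZ$, have no nonzero solution in nonnegative row vectors with finite entries.
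\item There is a recurrent $\la$ with $D_n\ge\eps_nn$ for all large $n$, almost surely, for which (G) holds and $\rho$ is not a coboundary.
\end{enumerate}
\end{theorem}

In (iii) there is thus no positive left eigenvector, whatever the random eigenvalue. Conjugating by the conformal measure turns (ii)--(iv) into random stochastic matrices. So the theorems of Orey and Derman both fail for conservative chains in a stationary environment.

All four examples use the same construction. Let $\Om=\prod_{k\ge0}\{0,\dots,M_k-1\}$ carry the uniform product measure, let $\te$ be the adding machine, and put $N_k=M_0\cdots M_{k-1}$. The orbit of a typical $\om$ consists of the points that differ from $\om$ in finitely many digits. They are ordered in time by the highest digit in which they differ. The \emph{$k$-block} of $\om$ is the set of points that agree with $\om$ in all digits of index at least $k$. It is a time interval of length $N_k$.

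Suppose that we are given weights $\kappa(\om,\te^n\om)\ge0$ for $n\ge1$, with $\kappa(\om,\te\om)>0$. Let $\cW_\om$ be the set of $j\ge0$ such that $\kappa(\te^{-j}\om,\te^n\om)>0$ for some $n\ge1$. Allow the transition $j\to j+1$, with weight $1$, if $j+1\in\cW_{\te\om}$. Allow $j\to0$, with weight $\kappa(\te^{-j}\om,\te\om)$, if this weight is positive. Let $\phi$ be the logarithm of the weight. The letter records the time since the last visit to $0$. The chain is mixing, because every letter leads to $0$ and $0\to0$ is always allowed. Moreover, $Z_n^*(\om)=\kappa(\om,\te^n\om)$.

\begin{lemma}\label{lem:double}
Suppose that all row and column sums of $F$ are one. Then $\la$ is recurrent. If $p_k$ is the probability, averaged over $\om$, that a step of $F$ leaves the $k$-block, then $P(D_{N_k}<j/2)\le2jp_k$ for all $j\in\bbN$.
\end{lemma}

\begin{proof}
The transposed kernel defines a chain running backwards in time. Started at $0$, it visits $\sigma$ with probability $K(\sigma,0)$. It makes infinitely many visits, so $D_n\to\infty$. As a chain on $\Om$ it preserves $P$, and each of its steps leaves the current $k$-block with averaged probability $p_k$. Outside a set of $\om$ of measure at most $2jp_k$, its first $j$ steps therefore stay in the block with probability at least $1/2$. For these $\om$ we have $D_{N_k}\ge j/2$.
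\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples} (i)]
Take $M_k=2^d$. Read the $k$-th digit as the list of the $k$-th binary digits of $d$ dyadic integers. Then the orbit of $\om$ is $\om+\bbZ^d$, and the $k$-blocks are dyadic cubes of side $2^k$. This is the Z-order on $\bbZ^d$. For $z\in\bbN_0^d\setminus\{0\}$, the point $\om+z$ is later than $\om$. Give this step the weight $w(z)=c\,e^{-|z|^2}$, where $c>0$ is so small that $\sum_zw(z)<1$. Put $e=(1,\dots,1)$. The function $\Phi(y)=\sum_zw(z)e^{\langle y,z\rangle}$ is convex and tends to infinity on the hyperplane $e^\perp$, and $\Phi(0)<1$. So $\Sigma=\{y\in e^\perp:\Phi(y)=1\}$ is a topological $(d-2)$-sphere.

To obtain mixing, we have to add the steps $\om\to\te\om=\om+\Delta(\om)$. Fix a bijection $i:\bbZ^d\to\bbN$. For $\Delta\in\bbZ^d$ put $r=|\Delta|_\infty+1$ and
\[
a(\Delta)=2^{-i(\Delta)-2}\min\big\{w(\Delta+re),\,w(\Delta+2re),\,e^{-|\Delta|^2}\big\}.
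\]
For every $\om$, with $\Delta=\Delta(\om)$, we add $a(\Delta)$ to the weights of
\[
\om\to\om+\Delta\qquad\text{and}\qquad\om-re\to\om+\Delta+re,
\]
and we subtract $a(\Delta)$ from the weights of
\[
\om\to\om+\Delta+re\qquad\text{and}\qquad\om-re\to\om+\Delta .
\]
All four steps go forward in time. A step with displacement $z$ is reduced at most twice for each value of $\Delta$, so it loses at most $w(z)/2$ in total. The resulting weights $\kappa$ are therefore nonnegative. They satisfy $\kappa(\om,\te\om)>0$ and $\kappa(\om,\om+z)\le Ce^{-|z|^2}$.

For $y\in\Sigma$ put $\la_y(\om)=e^{-\langle y,\Delta(\om)\rangle}$. These random variables are distinct, and the kernel $F$ of $\la_y$ gives the step $\om\to\om+z$ the weight $\kappa(\om,\om+z)e^{\langle y,z\rangle}$. The four steps of a modification have the same value of $\langle y,z\rangle$. So the modifications change neither row sums nor column sums, and all these sums equal $\Phi(y)=1$. A displacement $z$ leaves the $k$-block with probability at most $|z|_12^{-k}$. Hence $p_k\le C_y2^{-k}$. Since $N_k=2^{dk}$, Lemma \ref{lem:double} gives $D_n\gtrsim n^{1/d}$.
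\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples} (ii)]
Let $\Om$ consist of the pairs $(y,\eta)$, where $y$ is a uniform dyadic integer with binary digits $y_k$, and $\eta\in\{0,1\}^\bbZ$ is a configuration of independent fair lamps. Let $I_k$ be the set of $m\in\bbZ$ such that $y+m$ and $y$ have the same binary digits of index at least $k$. This is an interval of length $2^k$ containing $0$. Define digits by
\[
\om_0=\eta(0),\qquad\om_{k+1}=\big(y_k,\eta|_{I_{k+1}\setminus I_k}\big),
\]
the latter read as a binary number with leading bit $y_k$. These digits are independent and uniform, and they determine $(y,\eta)$ almost surely. This identifies $\Om$ with an odometer with $N_{k+1}=2^{k+2^k}$.

Let $S_0(y,\eta)=(y+1,\eta(\cdot+1))$ be the move one site to the right. Let $S_1$ be the same move, preceded by switching the lamp at $0$. The $(k+1)$-block of a point consists of the points obtained by changing lamps in $I_k$ and moving to a site of $I_k$. Both $S_0$ and $S_1$ preserve $P$. Both go forward in time, because the highest digit that they change has its leading bit raised from $0$ to $1$.

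Let $\la=1$, and let $\kappa$ apply $S_0$ or $S_1$ with probability $(1-\eps)/2$ each, and $\te$ with probability $\eps$. This kernel is doubly stochastic, and $p_{k+1}\le2^{-k}$. Since $\log N_{k+2}=O(2^k)$, Lemma \ref{lem:double} gives $D_n\gtrsim\log n$.

Let $R(\om)=2^k$, where $k$ is minimal such that $\te\om$ lies in the $(k+1)$-block of $\om$. Then $P(R>2^k)=1/N_{k+1}$, so $R$ is integrable. The map $\te$ moves the position by less than $R$, and it changes only lamps at distance less than $R$. Choose $\eps>0$ with $1-\eps>\eps\int R\,dP$. The chain on $\Om$ is stationary, and it is ergodic because $\te$ is. So its position after $j$ steps grows linearly, while the value of $R$ at step $j$ is $o(j)$. Every lamp therefore changes only finitely often. The final state of the lamp at site $0$ is a tail measurable function on $[0]\subset X_\om$.

Let $a_N(\om)$ be the probability that no lamp at a site $\le-N$ is ever changed. By the above, $a_N\to1$ in probability. Hence, for a.e.\ $\om$, there is $N$ such that $a_N$ is positive at both $S_0^N\om$ and $S_0^{N-1}S_1\om$. So both final states of the lamp at $0$ have positive probability, and the tail $\sigma$-algebra is not trivial.
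\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples} (iii) and (iv)]
Let $q_k$ be a probability vector on $\{0,\dots,M_k-1\}$ with $q_k(0)>0$, and let $Q_k(l)=q_k(0)+\dots+q_k(l)$. Let $\la=1$, and let $\kappa$ be the following stochastic kernel. Find the least $k$ with $\om_k<M_k-1$, raise $\om_k$ by one, and redraw $\om_0,\dots,\om_{k-1}$ independently with laws $q_0,\dots,q_{k-1}$.

The chain leaves a $k$-block only from its last point, and it enters a $k$-block with law $q_0\otimes\dots\otimes q_{k-1}$. Having entered, it passes through all later $(k-1)$-blocks inside this block. By induction on $k$, it then visits a given point $\om$ of the block with probability
\[
\beta_k(\om)=\prod_{i<k}Q_i(\om_i).
\]
Let $\tau_k=\sum_{i<k}\om_iN_i$ be the number of earlier points in the $k$-block of $\om$. We obtain
\begin{equation}\label{eq:beta}
K(\sigma,0)=\beta_k(\om)\qquad\text{for }-\tau_{k+1}\le\sigma<-\tau_k .
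\end{equation}
We will choose the $M_k$ increasing, with $M_k\ge2^{k+1}$. By the Borel--Cantelli lemma, $\tau_k\ge M_{k-1}/k^2$ for all large $k$. By \eqref{eq:beta},
\begin{equation}\label{eq:growth}
D_n\ge\max\{n\beta_k,\ \tau_k\beta_{k-1}\}\qquad\text{for }\tau_k\le n\le\tau_{k+1}.
\end{equation}

For (iii), we may assume that $\eps_n\log n\to\infty$. Take $Q_k(l)=2^{-(k+1)(M_k-1-l)}$. Then $q_k(l)/Q_k(l)\ge1-2^{-k-1}$ and
\[
\beta_k\ge\gamma_k:=\prod_{i<k}2^{-(i+1)M_i},\qquad\log(1/\gamma_k)\le k^2M_{k-1}.
\]
Let $\tau_k\le n\le\tau_{k+1}$ with $k$ large. If $n\ge\gamma_k^{-2}$, then $D_n\ge\sqrt n\geq\log n$. Otherwise $\log n\le2k^2M_{k-1}$, and \eqref{eq:growth} gives $D_n\ge\gamma_{k-1}\log n/(2k^4)$. The number $\gamma_{k-1}$ depends only on $M_0,\dots,M_{k-2}$. So we can choose $M_{k-1}$ so large that $\eps_n\le\gamma_{k-1}/(2k^4)$ for all $n\ge M_{k-1}/k^2$. Then $D_n\ge\eps_n\log n$ for all large $n$.

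Suppose that $(\eta_t)$ is a nonzero solution of the equations in (iii). Then $\eta_t(j)=\nu(t-j)$, where $\nu(t)=\eta_t(0)$ satisfies $\nu=\nu F$. Choose $t$ with $\nu(t)>0$. Let $e_k$ be the sum of $\nu(s)F(s,t')$ over all $t'$ in the $k$-block of $t$ and all $s$ before this block. This inflow is distributed over the block according to $q_0\otimes\dots\otimes q_{k-1}$. Hence $\nu(t)=e_k\beta_k(\te^t\om)$, and
\[
\sum_{s\text{ before the block}}\nu(s)F(s,t)=e_k\prod_{i<k}q_i\big((\te^t\om)_i\big)\ge\nu(t)\prod_{i\ge0}(1-2^{-i-1})>0 .
\]
As $k\to\infty$, the left side is the tail of a convergent series. This is a contradiction.

For (iv), we may assume that $\eps_n\ge n^{-1/2}$. Take $M_k$ even, and let $q_k$ give mass $1/2$ to each of $0$ and $M_k/2$. Then $\beta_k\ge2^{-k}$. Choose $M_{k-1}$ so large that $\eps_n\le2^{-k}$ for all $n\ge M_{k-1}/k^2$. By \eqref{eq:growth}, $D_n\ge\eps_nn$ for all large $n$, so (G) holds.

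If $t$ lies in the $k$-block of $0$, then \eqref{eq:beta} shows that the limit in Lemma \ref{lem:ratio} is $c(t)=\beta_k(\te^t\om)/\beta_k(\om)$. Suppose that $\rho=u\circ\te/u$. Then $c(t)=u(\te^t\om)/u(\om)$, so $u/\beta_k$ does not depend on the first $k$ digits. Thus $-\log_2u$ is the sum of a binomial variable with parameters $(k,1/2)$ and an independent variable. Letting $k\to\infty$, we find that $\log_2u$ lies in any bounded interval with probability zero, which is absurd.
\end{proof}

\begin{remark}
In examples (i) and (ii), the function $L_\om\1$ is bounded above and below by positive constants. So the H\"older and summability conditions (H2), (S1) and (S2) of \cite{St10} hold there.
\end{remark}

\end{document}
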